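\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,natbib}
\usepackage[noend]{algorithmic}
\usepackage[table]{xcolor}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\bth}{\bar\theta}
\newcommand{\seat}{\mathrm{seat}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Learning in Adversarial Multi-player Bandits\\ without Collision Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adversarial multi-player bandits, in which $m$ cooperating players share $K$ facilities, the rewards form an arbitrary sequence, and players who choose the same facility earn nothing. When a player cannot tell a collision from a zero reward, the best known regret is of order $T^{1-1/(2m)}$. A $\sqrt T$ rate is known only for two players who are told about their collisions. We give a strategy with regret $\tO(m^2K^{3/2}\sqrt T)$ for every $m$, which uses no collision information, no communication channel and no shared randomness. Its dependence on $T$ is optimal up to logarithms. Our strategy shares features with the Frank-Wolfe method with exploration that Cui, Xiong, Fazel and Du designed for congestion games. We show that a run of Frank-Wolfe steps that is short in $L_1$ can be carried out by one deviating player while all others keep a frozen policy. That player refreshes the frozen policy by deliberate collisions, whose cost stays small however the rewards are chosen. Finally, we remove shared randomness by a list-decoding handshake.
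\end{abstract}

\section{Introduction}

The multi-player bandit is a basic model of cooperation without communication \citep{boursier2024}. In each round, each of $m$ players chooses one of $K$ facilities. A player who is alone on her facility collects its reward, and players who collide collect zero. The team competes with the best fixed set of $m$ facilities. This is a congestion game \citep{rosenthal1973} with the most severe form of congestion.

There are two feedback models. With \emph{collision information}, a player learns whether she collided. Without it, she sees her reward and nothing else. The distinction matters most when rewards are adversarial. Collisions are the only way for players to influence one another, and an adversary can imitate a collision, or hide one, by setting a reward to zero.

\citet{bubeck2020} obtained $\tO(\sqrt T)$ regret for two players with collision information, and $\tO(T^{1-1/(2m)})$ regret for $m$ players without it. The second bound needs about $\epsilon^{-2m}$ rounds to reach average regret $\epsilon$. For three or more players, the best rate we know of is $T^{2/3}$ even with collision information \citep{alatur2020}. This leaves the following question open:
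\begin{center}
\emph{Can any number of players achieve $\tO(\sqrt T)$ regret against an adversary\\ when they are never told about collisions?}
\end{center}

We prove that they can. Our approach shares frozen policies and small steps with the work of \citet{cui2022} on a different problem, that of learning Nash equilibria of a fixed congestion game. Their decentralized algorithm freezes the joint policy for an episode. Each player estimates the values of \emph{facilities} from her own rewards. The policy then takes a Frank-Wolfe step and is mixed with a G-optimal design. The step is small in $L_1$, so the joint change is governed by unilateral changes, with constants independent of the number of actions. We use a related principle as a way to coordinate: a sufficiently small joint change can be \emph{executed} by a unilateral one.

\subsection{Main Novelties and Contributions}

\begin{table}[t]
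\centering
\begin{tabular}{c|c|c|c}
\hline
Algorithm & Players & Collision information & Regret\\
\hline
\citet{alatur2020} & any $m$ & needed & $\mathrm{poly}(K)\,T^{2/3}$\\
\citet{bubeck2020} & $m=2$ & needed & $\mathrm{poly}(K)\,\sqrt T$\\
\citet{bubeck2020} & any $m$ & not needed & $\mathrm{poly}(K)\,T^{1-1/(2m)}$\\
\rowcolor{gray!25} Theorem~\ref{thm:shared} (shared randomness) & any $m$ & not needed & $m^2K^{3/2}\sqrt T$\\
\rowcolor{gray!25} Theorem~\ref{thm:private} (private randomness) & any $m$ & not needed & $m^2K^{3/2}\sqrt T$\\
\hline
\end{tabular}
\caption{Regret against an unrestricted oblivious adversary, up to logarithmic factors. The gray rows are proved here. Every strategy has worst-case regret $\Omega(\sqrt T)$.}
\label{tab:main}
\end{table}

Table~\ref{tab:main} places our bounds next to the earlier ones. They rest on three contributions.

\noindent\textbf{1. Frank-Wolfe steps by unilateral deviation.} A single player, the leader, does all the learning. The other players sample from a frozen copy of her policy. By occasionally moving to an empty facility, the leader makes the occupancy probabilities of the team \emph{exactly} those of her current policy. The frozen copy therefore needs only $\mathrm{poly}(K)\sqrt T$ updates, and its staleness costs nothing between them.

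\noindent\textbf{2. Announcements without collision information.} The leader announces an update by jamming the others in a pattern hidden from the adversary. The listeners never enter a separate communication mode, so nobody has to agree on when an announcement starts or ends. The adversary can delay an announcement only by withholding the rewards that it would cost.

\noindent\textbf{3. No shared randomness.} The players agree on a short secret seed by list decoding, followed by one reply to each candidate. This adds $\mathrm{poly}(K,\log T)$ to the regret.

\subsection{Motivating Examples}

\begin{example}[{\bf Spectrum Access}]
Several radios share $K$ channels and have no control link. Outside traffic and jamming make the quality of each channel vary without any statistical regularity.

\noindent$\bullet$ \textbf{No collision information:} A radio sees whether its packet was acknowledged. It cannot tell whether a lost packet met a teammate or a jammer.

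\noindent$\bullet$ \textbf{No shared randomness:} All radios run the same public firmware and hold no common secret key.
\end{example}

\section{Related Work}

\textbf{Adversarial Multi-player Bandits.} The closest work is \citet{bubeck2020}, whose two-player strategy combines a slowly moving player with a fast one. \citet{alatur2020} let a coordinator run a blocked bandit algorithm and pass assignments to followers through collisions. We keep their division into a leader and followers, but our followers move in every round and only their \emph{distribution} is frozen. \citet{shi2021} use error-correcting codes without collision information. Their bounds depend on limits on how often the adversary can block the channel, which we do not impose. To our knowledge, Table~\ref{tab:main} lists the best previous rates in $T$ for an unrestricted adversary.

\noindent\textbf{Stochastic Multi-player Bandits.} Signaling by deliberate collisions was developed by \citet{boursier2019}. Stochastic rewards without collision information are treated by \citet{lugosi2022} and \citet{huang2022}, and \citet{bubeck2021} avoid collisions altogether using shared randomness. These methods rely on facilities having fixed means.

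\noindent\textbf{Congestion Games.} Following \citet{cui2022}, decentralized learning has been studied for congestion games by \citet{panageas2023} and for Markov extensions by \citet{etesami2026}. Their equilibrium guarantees concern a fixed game, and do not compare the team with the best allocation for an adversarial sequence.

\noindent\textbf{Other Tools.} Our centralized learner is exponential weights on $m$-sets, and its analysis is standard \citep{auer2002,cesabianchi2012}. Replacing a long shared random string by a random row of a public table is due to \citet{ahlswede1978} and \citet{newman1991}. List decoding against an adversary who can imitate the sender is a classical idea for arbitrarily varying channels \citep{hughes1997}.

\section{Preliminaries}
\label{sec:prelim}

\textbf{Adversarial Multi-player Bandits.} There are $m$ players and $K$ facilities, with $2\le m<K$; the case $m=K$ is trivial. The players know $m$, $K$, the horizon $T\ge2$ and their own indices, and they agree on a strategy beforehand. An oblivious adversary, who knows the strategy, fixes $r_1,\dots,r_T\in[0,1]^K$. In round $t$, player $j$ pulls a facility $a_t^j$ and receives
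$$X_t^j=r_t(a_t^j)\,\mathbf 1\{a_t^{j'}\ne a_t^j\text{ for all }j'\ne j\}.$$
Let $\A$ be the family of $m$-subsets of $[K]$, and write $u(A)=\sum_{i\in A}u(i)$ for a vector $u$.

\begin{definition}
The \emph{regret} of the team is
$$\mathrm{Regret}(T)=\max_{A\in\A}\sum_{t=1}^Tr_t(A)-\E\sum_{t=1}^T\sum_{j=1}^mX_t^j.$$
\end{definition}

This is the model of \citet{bubeck2020}, with losses $1-r_t$. We fix a maximizer $A^*$ and put $\reg_t=r_t(A^*)-\sum_jX_t^j\in[-m,m]$. The symbols $\P_t$ and $\E_t$ condition on everything that happened before round $t$. Logarithms are natural.

\noindent\textbf{Types of feedback and randomness.} Player $j$ observes only $X_t^j$. With \emph{shared randomness}, all players can read one random tape that the adversary does not see. With \emph{private randomness}, each player has only her own coins.

\noindent\textbf{Binary Rewards.} Each player may replace $X_t^j$ by a random bit with that mean. Players with $X_t^j>0$ occupy distinct facilities. The game then has the same law as one in which each $r_t(i)$ is replaced in advance by an independent bit with mean $r_t(i)$. Expected rewards are unchanged, and the expected benchmark can only increase. We therefore assume $r_t\in\{0,1\}^K$ throughout. A player \emph{succeeds} if $X_t^j=1$. A round is \emph{live} if $r_t\ne0$. In all other rounds, $\reg_t=0$.

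\section{Centralized Algorithm for Multi-player Bandits}

We first describe the learner that the team will imitate. For $\theta\in\mathbb R^K$, define
$$Z(\theta)=\sum_{A\in\A}e^{\theta(A)},\qquad P_\theta(A)=\frac{e^{\theta(A)}}{Z(\theta)},\qquad x_\theta(i)=P_\theta(i\in A).$$
If $\theta'=\theta+ue_b$ with $u\ge0$, and $\delta=e^u-1$, then
\begin{equation}
\label{eq:fw}
P_{\theta'}=(1-\nu)P_\theta+\nu P_\theta(\,\cdot\mid b\in A),\qquad \nu=\frac{\delta x_\theta(b)}{1+\delta x_\theta(b)}.
\end{equation}
Algorithm~\ref{alg:central} estimates rewards at the level of facilities, and its estimate has at most one nonzero coordinate $b$. The distribution $P_\theta(\cdot\mid b\in A)$ maximizes the estimated reward over all joint policies. Hence each update is a Frank-Wolfe step of the form \eqref{eq:fw}.

\begin{algorithm}[ht]
\caption{Frank-Wolfe with Facility-level Feedback}
\label{alg:central}
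\begin{algorithmic}[1]
\STATE {\bf Input:} step size $\eta$. {\bf Initialize:} $\theta=0$.
\FOR{each round $t$}
\STATE Let $x_t=x_\theta$. At most one facility is inspected, facility $i$ with a known probability $q_t(i)$.
\STATE Set $\hat r_t(i)=r_t(i)\mathbf 1\{i\text{ is inspected}\}/q_t(i)$ for all $i$, and update $\theta\leftarrow\theta+\eta\hat r_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:central}
Run Algorithm~\ref{alg:central} on a random interval $\I\subseteq[T]$, where the event $t\in\I$ is determined before round $t$. Suppose that $q_t(i)\ge\max\{x_t(i)/(4m),\eta\}$ for all $t\in\I$ and all $i$. Then
$$\E\sum_{t\in\I}\big(r_t(A^*)-\inner{x_t,r_t}\big)\le\frac{m\log K}{\eta}+4\eta mKT,$$
and the final parameter satisfies $\E\|\theta\|_1\le\eta KT$.
\end{theorem}

The proof is in Appendix~\ref{app:central}. The second conclusion bounds the distance that the learner travels, and it will bound the amount of communication.

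\section{Decentralized Algorithm for Multi-player Bandits}
\label{sec:shared}

This section assumes shared randomness. Player $1$ is the \emph{leader} and the others are \emph{followers}. The parameters are
\begin{equation}
\label{eq:par}
L=\lceil300K\log T\rceil,\quad n=36mL,\quad c=\frac1{16mK},\quad \eta=\sqrt{\frac{c\log K}{KnT}},\quad \gamma=\frac{2Kn\eta}{c}=48mK\sqrt{\frac{L\log K}{T}}.
\end{equation}
If $\gamma>1/2$, our regret bounds exceed $mT$ and hold for any strategy. We therefore assume $\gamma\le1/2$, which implies
\begin{equation}
\label{eq:large}
T\ge10^6m^2K^3\log T.
\end{equation}

The entries of the tape are independent across rounds. Entry $t$ has the following independent parts:
\begin{itemize}
\item an exploration bit $\varepsilon_t$ with mean $\gamma$;
\item a uniform vector $U_t\in[0,1)^K$ and a uniform permutation $\sigma_t$ of $[m]$;
\item a uniform follower $v_t\in\{2,\dots,m\}$, a uniform parity $\beta_t\in\{0,1\}$ and a uniform symbol $\lambda_t\in[K]$.
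\end{itemize}
Algorithms~\ref{alg:leader} and~\ref{alg:follower} are built from four components.

\paragraph{Frozen Policy with G-optimal Design.} Define the set $\mathsf S(\theta,U)$ by scanning $i=1,\dots,K$. Facility $i$ is included if $U_i$ is smaller than the $P_\theta$-probability of $i\in A$ given the earlier decisions. This set has law $P_\theta$. For a frozen parameter $\bth$, let
$$A_t(\bth)=\begin{cases}\mathsf S(0,U_t)&\text{if }\varepsilon_t=1,\\ \mathsf S(\bth,U_t)&\text{if }\varepsilon_t=0,\end{cases}$$
and let $\seat_t^j(\bth)$ be the $\sigma_t(j)$-th smallest element of $A_t(\bth)$. The frozen policy is thus $(1-\gamma)P_{\bth}+\gamma P_0$. By symmetry, the uniform distribution $P_0$ is a G-optimal design for the indicator vectors of the sets in $\A$. Players with the same $\bth$ have distinct seats, and every player visits every facility with positive probability.

\paragraph{Unilateral Frank-Wolfe Update.} The leader holds the current parameter $\theta\ge\bth$ of Algorithm~\ref{alg:central}. The next lemma lets her make up the difference alone.

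\begin{lemma}
\label{lem:swap}
Let $\theta\ge\bth$ coordinatewise, with $\|\theta-\bth\|_1\le1/(8m)$. There are numbers $\kappa_{ab}\ge0$ for $a\ne b$, with $\sum_b\kappa_{ab}\le1/4$, that have the following property. Draw $A\sim P_{\bth}$ and a uniform $a\in A$. For each $b\notin A$, replace $a$ by $b$ with probability $\kappa_{ab}$, and keep $a$ with the remaining probability. Then the resulting set contains each facility $i$ with probability $x_\theta(i)$.
\end{lemma}

\paragraph{Announcements.} When $\theta_s$ is at least $c$ ahead of $\bth_s$, the leader announces the symbol $s$. She does so by jamming half of the rounds labeled $s$. A follower notices that this label has become rare among her successes. The adversary does not know the labels, so it can neither imitate nor mask this pattern. A parity bit prevents a follower from decoding one announcement twice.

\paragraph{Gradient Estimator.} During an announcement, the leader does not know which followers have already decoded it. She learns only from \emph{usable} rounds, in which this makes no difference. A success of the leader in a usable round is called a \emph{tick}. Ticks drive the learner, and they also measure the length of an announcement.

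\begin{algorithm}[!t]
\caption{Unilateral Frank-Wolfe with Exploration: Leader}
\label{alg:leader}
\begin{algorithmic}[1]
\STATE {\bf Initialize:} $\theta=\bth=0$ and parity $\beta=0$.
\FOR{each round $t$}
\STATE If no announcement is running and $\theta_s\ge\bth_s+c$ for some $s$, start announcing the smallest such $s$.
\STATE Let $a=\seat^1_t(\bth)$.
\IF{no announcement is running (a \emph{quiet} round)}
\STATE If $\varepsilon_t=0$, replace $a$ by $b\notin A_t(\bth)$ with probability $\kappa_{ab}$, as in Lemma~\ref{lem:swap}.
\STATE The round is usable.
\ELSE
\STATE If $(\beta_t,\lambda_t)=(\beta,s)$, then with probability $1/2$ replace $a$ by $\seat_t^{v_t}(\bth)$.
\STATE The round is usable if $(\beta_t,\lambda_t)\ne(\beta,s)$ and $A_t(\bth)=A_t(\bth+ce_s)$.
\ENDIF
\STATE Pull $a$. On a tick, add $\eta/q_t(a)$ to $\theta_a$, where $q_t(i)=\P_t(\text{the round is usable and }a_t^1=i)$.
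\STATE On the $n$-th tick of an announcement, end it, set $\bth\leftarrow\bth+ce_s$ and flip $\beta$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!t]
\caption{Unilateral Frank-Wolfe with Exploration: Follower $j$}
\label{alg:follower}
\begin{algorithmic}[1]
\STATE {\bf Initialize:} $\bth^j=0$, parity $\beta^j=0$ and an empty block.
\FOR{each round $t$}
\STATE Pull $\seat_t^j(\bth^j)$. On a success with $(v_t,\beta_t)=(j,\beta^j)$, \emph{record} $\lambda_t$ in the block.
\IF{the block holds $L$ records}
\STATE If some symbol occurs fewer than $4L/(5K)$ times, \emph{decode} the smallest such $s$ and flip $\beta^j$. \label{line:test}
\STATE If $s$ was decoded, set $\bth^j\leftarrow\bth^j+ce_s$. In either case, empty the block.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The probabilities $q_t(i)$ depend only on the leader's state. They, the sampler and the numbers $\kappa_{ab}$ can be computed with $\mathrm{poly}(K)$ real operations, by dynamic programming over the scan position and the number of seats left. The following guarantee is proved in Appendix~\ref{app:shared}.

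\begin{theorem}
\label{thm:shared}
With shared randomness and no collision information, Algorithms~\ref{alg:leader} and~\ref{alg:follower} satisfy
$$\mathrm{Regret}(T)\le4m\gamma T+1=\mathcal O\big(m^2K^{3/2}\sqrt{T\log K\log T}\big).$$
\end{theorem}

\section{Extension to Private Randomness}
\label{sec:private}

\subsection{Problem Formulation}

We replace the shared tape by a fixed \emph{table} of $N$ tapes, called rows. The table is part of the strategy, so the adversary knows it. It suffices for the players to agree on a row that the adversary cannot predict. The obstacle is that the adversary can imitate a player who follows any given row, by zeroing the facilities that this player would pull. We show that only a few rows can be imitated at once, and that replying to all of them is harmless.

Set
$$d=\Big\lceil\frac{6\log T}{\log K}\Big\rceil,\qquad N=K^d,\qquad M=\lceil48K^2\log N\rceil,\qquad \ell=m\lceil96K\log(KT)\rceil.$$
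Then $T^6\le N\le T^7$, and we index the rows by strings in $[K]^d$. Each entry has the parts listed in Section~\ref{sec:shared}, together with a facility $\alpha_t\in[K]$. We write $\alpha_t(y)$, $\beta_t(y)$ and $\lambda_t(y)$ for the parts of entry $t$ in row $y$. In a \emph{random table}, the rows are independent random tapes, and each $\alpha_t(y)$ is uniform and independent of the other parts.

Algorithm~\ref{alg:seed} is run first. During it, a \emph{tick} means a success of the leader on a uniformly random pull.

\begin{algorithm}[ht]
\caption{Seed Agreement}
\label{alg:seed}
\begin{algorithmic}[1]
\STATE Each player $j$ privately draws a uniform row $y_j$. Write $y_1=z=(z_1,\dots,z_d)$.
\STATE {\bf Follower $j$:} Start with $\beta^j=0$. In round $t$, pull $\alpha_t(y_j)$. On a success with $\beta_t(y_j)=\beta^j$, record $\lambda_t(y_j)$. Test and empty blocks of $L$ records as in Algorithm~\ref{alg:follower}, decoding by line~\ref{line:test}. After decoding $d$ symbols, start Algorithm~\ref{alg:follower} on the row that they spell.
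\STATE {\bf Leader, listening:} Pull uniformly random facilities until $M$ ticks have occurred. Let $Y$ consist of all rows $y\ne z$ such that $\alpha_t(y)\ne a_t^1$ at each of these ticks.
\STATE {\bf Leader, replying:} For each $y\in Y$ in order and each $h=1,\dots,d$, announce $z_h$ on row $y$ for $36L$ ticks, as follows. If $(\beta_t(y),\lambda_t(y))=((h-1)\bmod2,\,z_h)$, pull $\alpha_t(y)$ with probability $1/2$. In every other case, pull a uniformly random facility.
\STATE {\bf Leader:} Start Algorithm~\ref{alg:leader} on row $z$.
\end{algorithmic}
\end{algorithm}

All players index the tapes by the true round number $t$. They do not need to finish Algorithm~\ref{alg:seed} together. A follower who finishes early has $\bth^j=0$, so she keeps pulling uniformly distributed facilities until the leader is ready.

\subsection{Theoretical Guarantee}

\begin{theorem}
\label{thm:private}
For all $2\le m<K$ and $T\ge2$, there is a strategy with private randomness and no collision information such that, for every reward sequence,
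$$\mathrm{Regret}(T)=\mathcal O\big(m^2K^{3/2}\sqrt{T\log K\log T}+m^3K^3\log^3T\big).$$
In particular, $\mathrm{Regret}(T)=\tO(m^2K^{3/2}\sqrt T)$. Conversely, every strategy has regret at least $\sqrt{T/12}$ on some reward sequence, even if the players can communicate freely.
\end{theorem}

The proof is in Appendix~\ref{app:private}. A strategy may always ignore collision information, so the theorem also settles the rate in $T$ for three or more players who have it.

\begin{remark}
The table is not explicit. We show that, with probability at least $1-1/T$, a random table works for all reward sequences simultaneously. Given the table, the strategy uses $\mathrm{poly}(K,T)$ real operations.
\end{remark}

\section{Conclusion}

We showed that the minimax regret of adversarial multi-player bandits grows as $\sqrt T$, up to logarithms, for every fixed number of players and facilities. This holds without collision information and without shared randomness, and the leading factor is polynomial in $m$ and $K$. The main step was to carry out short runs of Frank-Wolfe updates through the deviations of one player.

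We have not determined the optimal dependence on $m$ and $K$. A single learner who controls all players achieves $\mathcal O(\sqrt{mKT})$ \citep{audibert2014}, and we do not know whether decentralization must cost more. It would also be useful to construct the table explicitly, and to handle players who have no indices.

\appendix

\section{Analysis for Algorithm~\ref{alg:central}}
\label{app:central}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The vector $\eta\hat r_t$ has at most one nonzero coordinate, and that coordinate is at most $1$. Since $e^u-1\le u+u^2$ on $[0,1]$, round $t$ increases $\log Z(\theta)$ by
$$\log\Big(1+\sum_ix_t(i)\big(e^{\eta\hat r_t(i)}-1\big)\Big)\le\eta\inner{x_t,\hat r_t}+\eta^2\sum_ix_t(i)\hat r_t(i)^2.$$
Initially $\log Z\le m\log K$, and at the end $\log Z\ge\eta\sum_{t\in\I}\hat r_t(A^*)$. Therefore
$$\sum_{t\in\I}\big(\hat r_t(A^*)-\inner{x_t,\hat r_t}\big)\le\frac{m\log K}{\eta}+\eta\sum_{t\in\I}\sum_ix_t(i)\hat r_t(i)^2.$$
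For $t\in\I$ we have $\E_t\hat r_t=r_t$ and $\E_t\sum_ix_t(i)\hat r_t(i)^2\le\sum_ix_t(i)/q_t(i)\le4mK$. Taking expectations gives the first claim. For the second, $\E\|\theta\|_1=\eta\,\E\sum_{t\in\I}\|r_t\|_1\le\eta KT$.
\end{proof}

\section{Analysis for Algorithms~\ref{alg:leader} and~\ref{alg:follower}}
\label{app:shared}

\subsection{Lemmas for the Frozen Policy}

If $\theta\ge\bth$, then $Z(\theta)\ge Z(\bth)$, and so
\begin{equation}
\label{eq:ratio}
P_\theta(A)\le e^{\|\theta-\bth\|_1}P_{\bth}(A)\qquad\text{for all }A\in\A.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $\Delta=\|\theta-\bth\|_1\le1/16$. For $b=0,\dots,K$, let $\theta^b$ agree with $\theta$ on the first $b$ coordinates and with $\bth$ on the others. Put $\delta_b=e^{\theta_b-\bth_b}-1$. For $a\ne b$, define
$$F_{ab}=x_{\theta^{b-1}}(a)-x_{\theta^b}(a).$$
Occupancy probabilities always sum to $m$, so step $b$ increases the occupancy of $b$ by $\sum_{a\ne b}F_{ab}$. Summing over the steps gives
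\begin{equation}
\label{eq:flow}
x_\theta(i)-x_{\bth}(i)=\sum_{a\ne i}F_{ai}-\sum_{b\ne i}F_{ib}.
\end{equation}

Fix $a\ne b$. Let $p_{11},p_{10},p_{01},p_{00}$ be the law of $(\mathbf 1\{a\in A\},\mathbf 1\{b\in A\})$ under $P_{\theta^{b-1}}$. By \eqref{eq:fw},
$$F_{ab}=\frac{\delta_b}{1+\delta_bx_{\theta^{b-1}}(b)}\,(p_{10}p_{01}-p_{11}p_{00}).$$
Let $E_k$ be the $k$-th elementary symmetric polynomial in the weights $\exp(\theta^{b-1}_i)$, $i\notin\{a,b\}$. The last factor is a positive multiple of $E_{m-1}^2-E_{m-2}E_m$. This is nonnegative by Newton's inequalities \citep[Section~2.22]{hardy1952}, so $F_{ab}\ge0$.

Let $\bar p_{ab}=P_{\bth}(a\in A,\,b\notin A)$, which is positive because $m<K$. By \eqref{eq:ratio}, we have $F_{ab}\le\delta_bp_{10}\le\delta_be^\Delta\bar p_{ab}$. Define $\kappa_{ab}=mF_{ab}/\bar p_{ab}$. Then
$$\sum_b\kappa_{ab}\le me^\Delta\sum_b\delta_b\le me^\Delta(e^\Delta-1)\le2m\Delta\le\frac14.$$
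The procedure replaces $a$ by $b$ with probability $\bar p_{ab}\kappa_{ab}/m=F_{ab}$. Equation \eqref{eq:flow} now gives the claim.
\end{proof}

\begin{lemma}
\label{lem:couple}
For all $\bth$, $s$ and $A\in\A$, and for uniform $U$,
$$\P\big(\mathsf S(\bth,U)=\mathsf S(\bth+ce_s,U)=A\big)\ge e^{-cK}P_{\bth}(A).$$
\end{lemma}

\begin{proof}
Passing from $\bth$ to $\bth+ce_s$ multiplies the weight of every set by a factor in $[1,e^c]$. Each conditional probability of a decision is therefore multiplied by at least $e^{-c}$. Given the same earlier decisions, both scans make a specified decision with the smaller of its two conditional probabilities. Multiply over the $K$ decisions that produce $A$.
\end{proof}

\begin{lemma}
\label{lem:q}
In every round of Algorithm~\ref{alg:leader}, we have $\theta\ge\bth$, $\|\theta-\bth\|_1\le1/(8m)$ and
$$q_t(i)\ge\max\Big\{\frac{x_\theta(i)}{4m},\frac{\gamma}{2K}\Big\}\qquad\text{for all }i.$$
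\end{lemma}

\begin{proof}
The parameter $\theta$ only increases, and $s$ is announced only when $\theta_s\ge\bth_s+c$. Hence $\theta\ge\bth$. At the start of a quiet round, $\|\theta-\bth\|_1<Kc$, so Lemma~\ref{lem:swap} applies there.

If $\varepsilon_t=1$, the set $A_t$ does not depend on the parameter, and the round is usable with probability at least $1-1/(2K)\ge5/6$. In such a usable round the leader pulls her seat, which is uniform. Hence $q_t(i)\ge\gamma/(2K)$, and one tick adds at most $2K\eta/\gamma=c/n$ to $\|\theta\|_1$.

After a quiet round, $\|\theta-\bth\|_1$ is thus at most $(K+1)c$. An announcement raises it by at most $c$ while running, and lowers it by $c$ on ending. So it is at most $(K+1)c$ whenever an announcement starts. It is always at most $(K+2)c\le1/(8m)$.

Now condition on $\varepsilon_t=0$, an event of probability at least $1/2$. In a quiet round, the leader pulls $i$ with probability at least $\frac34x_{\bth}(i)/m$, by Lemma~\ref{lem:swap}. During an announcement, the round is usable and she pulls $i$ with probability at least $\frac56e^{-cK}x_{\bth}(i)/m$, by Lemma~\ref{lem:couple}. We have $cK\le1/32$, and $x_{\bth}(i)\ge e^{-1/16}x_\theta(i)$ by \eqref{eq:ratio}. Both probabilities are therefore at least $x_\theta(i)/(2m)$.
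\end{proof}

\subsection{Lemmas for Announcements}

The following definitions serve both Algorithm~\ref{alg:leader} and Algorithm~\ref{alg:seed}. The \emph{recipients} of an announcement are all followers in Algorithm~\ref{alg:leader}. In Algorithm~\ref{alg:seed}, they are the followers $j$ whose row $y_j$ is the one being used. The announced symbol is \emph{addressed} to a recipient from the start of the announcement until she decodes it. An \emph{error} occurs in a round if
\begin{itemize}
\item a follower decodes a symbol that is not addressed to her, or
\item an announcement ends while its symbol is still addressed to some follower.
\end{itemize}

\begin{lemma}
\label{lem:deliver}
Suppose that the following hold for every follower $j$ and every round $t$ with no earlier error.
\begin{enumerate}
\item[(C1)] Condition on the past and on $j$ making a record in round $t$. Then each symbol not addressed to $j$ is recorded with probability at least $1/K$. A symbol addressed to $j$ is recorded with probability at most $3/(5K)$.
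\item[(C2)] If a symbol is addressed to $j$, then $\P_t(j\text{ records})\ge\xi\,\P_t(\text{tick})$, where $\xi\le1$ and the running announcement lasts $12L/\xi$ ticks.
\end{enumerate}
Then the probability of any error is at most $T^{-4}$.
\end{lemma}

\begin{proof}
Fix a follower $j$ and a starting round $t_0$. Consider the following events, in which all rounds involved have no earlier error.
\begin{enumerate}
\item[(a)] For a fixed symbol $s$: starting at $t_0$, follower $j$ makes $L$ records before $s$ is addressed to her, and fewer than $4L/(5K)$ of them equal $s$.
\item[(b)] Starting at $t_0$, she makes $L$ records while one announcement remains addressed to her, and at least $4L/(5K)$ of them equal the announced symbol.
\item[(c)] An announcement starts at $t_0$ and remains addressed to her until it ends, and she makes fewer than $2L$ records during it.
\end{enumerate}
Apply Lemma~\ref{lem:tail}, stopping when the stated conditions cease to hold. Part (i), with $p=1/K$ and $\epsilon=1/5$, bounds the probability of (a) by $e^{-L/(50K)}$. Part (ii), with $p=3/(5K)$ and $\epsilon=1/3$, bounds that of (b) by $e^{-L/(45K)}$. Part (iii) bounds that of (c) by $e^{2L-3L}$. Each bound is at most $T^{-6}$. By \eqref{eq:large}, there are at most $mT(K+2)\le T^2$ such events.

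It remains to show that the first error implies one of them. Suppose first that $j$ decodes a symbol $s$ that is not addressed to her. Then $s$ was not addressed to her in any round of the current block. Indeed, she has decoded nothing since the block began, so without an earlier error $s$ would still be addressed to her. This gives (a).

Otherwise, an announcement ends and $j$ has decoded nothing during it. If (c) fails, she made at least $2L$ records during it, and these contain a complete block. She did not decode at the end of that block, so the announced symbol occurred at least $4L/(5K)$ times in it. This gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shared}}

We state the main estimate so that it also applies after Algorithm~\ref{alg:seed}.

\begin{lemma}
\label{lem:main}
Suppose the leader starts Algorithm~\ref{alg:leader} in a round determined by the past, on a tape whose remaining entries are random and independent of the past. Suppose that, unless an error has already occurred, every follower is then running Algorithm~\ref{alg:follower} on that tape with $(\bth^j,\beta^j)=(0,0)$. Let $\I$ consist of the rounds from then on that have no earlier error. Then (C1) and (C2) hold on $\I$, and
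$$\E\sum_{t\in\I}\reg_t\le4m\gamma T.$$
\end{lemma}

\begin{proof}
By induction, the following holds for $t\in\I$. In a quiet round, every follower has state $(\bth,\beta)$. During an announcement of $s$, a follower has state $(\bth,\beta)$ if $s$ is still addressed to her, and state $(\bth+ce_s,1-\beta)$ otherwise.

\textbf{Step 1, condition (C1).} Condition on $(v_t,\beta_t)=(j,\beta^j)$. The symbol $\lambda_t$ is uniform and independent of the other randomness in the round. If nothing is addressed to $j$, then either the round is quiet or $\beta_t\ne\beta$. In both cases $\lambda_t$ affects no player's action, so a recorded symbol is uniform.

If $s$ is addressed to $j$, the only effect of $\lambda_t$ is that the value $s$ makes the leader pull $j$'s seat with probability $1/2$. This halves $j$'s chance of success. Hence $s$ is recorded with conditional probability $1/(2K-1)\le3/(5K)$, using $K\ge3$. Every other symbol has conditional probability $2/(2K-1)\ge1/K$.

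\textbf{Step 2, condition (C2).} Let $s$ be addressed to $j$. Let $g$ be the probability that $A_t(\bth)=A_t(\bth+ce_s)$ and the leader's seat has reward $1$. Then $\P_t(\text{tick})\le g$. Since $\sigma_t$ is uniform, $g$ is also the probability that the two sets agree and $j$'s seat has reward $1$. On that event, $j$ makes a record whenever $(v_t,\beta_t)=(j,\beta)$ and $\lambda_t\ne s$. Thus
$$\P_t(j\text{ records})\ge g\cdot\frac1{2(m-1)}\cdot\frac23\ge\frac g{3m}.$$
This is (C2) with $\xi=1/(3m)$, since $n=12L/\xi$.

\textbf{Step 3, the learner.} In a usable round of $\I$, all followers use the same set, and the leader is on her own seat or outside that set. She is therefore alone and observes the true reward. So $\theta$ evolves on $\I$ as in Algorithm~\ref{alg:central}. Lemma~\ref{lem:q} and $\gamma/(2K)=n\eta/c\ge\eta$ show that Theorem~\ref{thm:central} applies.

\textbf{Step 4, the team's reward.} A quiet round has no collisions. By Lemma~\ref{lem:swap}, facility $i$ is occupied with probability $(1-\gamma)x_t(i)+\gamma m/K$. The expected reward of the team is thus at least $\inner{x_t,r_t}-\gamma m$.

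In a round of an announcement, we bound the team's reward below by zero. By Lemma~\ref{lem:q}, the amount given up is
$$\inner{x_t,r_t}\le4m\inner{q_t,r_t}=4m\,\P_t(\text{tick}).$$
At most $\|\theta\|_1/c$ announcements are started, and each contains at most $n$ ticks. By Theorem~\ref{thm:central}, the expected number of ticks in announcements is at most $n\eta KT/c$. Altogether,
$$\E\sum_{t\in\I}\reg_t\le\frac{m\log K}{\eta}+4\eta mKT+m\gamma T+\frac{4mn\eta KT}{c}.$$
By \eqref{eq:par}, the four terms are at most $\frac12m\gamma T$, $\frac12m\gamma T$, $m\gamma T$ and $2m\gamma T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Apply Lemma~\ref{lem:main} from round $1$. By Lemma~\ref{lem:deliver}, the rounds after an error contribute at most $mT\cdot T^{-4}\le1$ in expectation.
\end{proof}

\section{Analysis for Algorithm~\ref{alg:seed}}
\label{app:private}

We first show that the rows imitated by the adversary lie in a small set that does not depend on the players' choices. We then analyze the strategy when those rows are arbitrary and the players' rows are random. Finally, we fix the table. By \eqref{eq:large}, we have $K,\ell,m^4\le T$ throughout.

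\subsection{Lemmas for Listening}

Let $W$ be a set of $M$ pairs $(t,i)\in[T]\times[K]$ with distinct rounds $t$. For distinct rows $y,y_2,\dots,y_m$, call $(t,i)\in W$ \emph{exposed} if $\alpha_t(y)=i$ and $\alpha_t(y_j)\ne i$ for all $j\ge2$. Call the tuple $(y,y_2,\dots,y_m)$ \emph{bad} for $W$ if fewer than $M/(6K)$ pairs are exposed.

\begin{lemma}
\label{lem:list}
With probability at least $1-1/(2T)$, a random table has the following property. For every $W$, there is a set $Y_0$ of at most $\ell$ rows that meets every tuple that is bad for $W$.
\end{lemma}

\begin{proof}
Fix $W$ and a tuple. The pairs are exposed independently, each with probability $\frac1K(1-\frac1K)^{m-1}\ge\frac1{3K}$. By the Chernoff bound, the tuple is bad with probability at most $e^{-M/(24K)}$.

Let $k=\ell/m$. Tuples with no row in common are bad independently. There are at most $(KT)^M$ sets $W$, and at most $N^m\le e^{M/(48K)}$ tuples. The probability that some $W$ has $k$ pairwise disjoint bad tuples is therefore at most
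$$(KT)^Me^{-kM/(48K)}\le(KT)^{-M}\le\frac1{2T}.$$
Outside this event, take a maximal family of disjoint bad tuples for $W$, and let $Y_0$ be the set of their rows. It has at most $mk=\ell$ elements, and by maximality it meets every bad tuple.
\end{proof}

\subsection{Lemmas for Replying}

Fix a binary reward sequence and a set $Y_0$ of at most $\ell$ rows. Call $\mathbf y=(y_1,\dots,y_m)$ \emph{admissible} if its rows are distinct and lie outside $Y_0$. For admissible $\mathbf y$, the \emph{pruned run} is the run of the strategy in which the leader deletes from $Y$ all rows outside $Y_0\cup\{y_2,\dots,y_m\}$. Its \emph{cost} $C$ is $mT$ if an error occurs, and $\sum_t\reg_t$ otherwise.

We have $|C|\le mT$. Up to its first error, the pruned run depends on the table only through the rows in $Y_0$ and $\mathbf y$. The same is therefore true of $C$.

\begin{lemma}
\label{lem:pruned}
Fix arbitrary contents for the rows in $Y_0$, and let the rows of an admissible $\mathbf y$ be independent random tapes. Then
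$$\E C\le B:=4m\gamma T+2m^2K\big(M+36(\ell+m)dL\big)+1.$$
\end{lemma}

\begin{proof}
We consider only rounds with no earlier error. While the leader listens, follower $j$ pulls $\alpha_t(y_j)$, so the leader never succeeds on that facility. Hence $y_j\in Y$. By induction, when the announcement of $z_h$ on row $y_j$ starts, follower $j$ has decoded exactly $z_1,\dots,z_{h-1}$, and her parity is $(h-1)\bmod2$. When the leader finishes replying, all followers are running Algorithm~\ref{alg:follower} on row $z$ in their initial state, apart from the contents of their blocks. Lemma~\ref{lem:main} thus applies to the rounds that follow. It remains to study the rounds of Algorithm~\ref{alg:seed}.

\textbf{Condition (C1).} Follower $j$ reads either row $y_j$ or row $z$. The symbols of row $z$ affect no action yet, since $z\notin Y$. Given $\beta_t(y_j)=\beta^j$, the symbol $\lambda_t(y_j)$ affects an action only if it equals a symbol addressed to $j$. In that case the leader pulls $\alpha_t(y_j)$ with probability $1/2$, which halves $j$'s chance of success. The calculation in Step~1 of Lemma~\ref{lem:main} gives (C1).

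\textbf{Condition (C2).} Let $z_h$ be addressed to $j$, and let $g$ be the probability that a uniform pull of the leader succeeds. Then $\P_t(\text{tick})\le g$. With probability at least $1/3$, we have $\beta_t(y_j)=\beta^j$ and $\lambda_t(y_j)\ne z_h$. Given this event, $j$ and the leader pull independent uniform facilities, independently of the other players. By symmetry, $j$ then succeeds with probability $g$. This gives (C2) with $\xi=1/3$, and $12L/\xi=36L$ as required.

\textbf{Duration.} In a live round, fix a facility with reward $1$. The leader selects it by a uniform pull with probability at least $1/(2K)$. The facility of each follower is uniformly distributed, and the followers' facilities are jointly independent of the leader's choice. So the fixed facility is free with probability at least $1-(m-1)/K\ge1/m$. A tick therefore occurs with probability at least $1/(2mK)$.

Algorithm~\ref{alg:seed} contains at most $M+36(\ell+m)dL$ ticks. Its expected number of live rounds is at most $2mK$ times this number, and each live round has regret at most $m$.

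Finally, $C$ is at most the sum of $\reg_t$ over the rounds with no earlier error, plus $2mT$ if an error occurs. By Lemma~\ref{lem:deliver}, the second part has expectation at most $2mT\cdot T^{-4}\le1$. Adding the bound of Lemma~\ref{lem:main} completes the proof.
\end{proof}

For a fixed table, let $G(r,Y_0)$ be the expectation of $C$ over the private coins and a uniform admissible $\mathbf y$.

\begin{lemma}
\label{lem:table}
With probability at least $1-1/(2T)$, a random table satisfies $G(r,Y_0)\le B+1$ for all binary reward sequences $r$ and all sets $Y_0$ of at most $\ell$ rows.
\end{lemma}

\begin{proof}
Fix $r$ and $Y_0$, and condition on the contents of the rows in $Y_0$. By Lemma~\ref{lem:pruned}, $G$ has conditional mean at most $B$. Any other row belongs to at most a fraction $m/(N-\ell)\le2m/N$ of the admissible tuples. Changing that row therefore changes $G$ by at most $b=4m^2T/N$.

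McDiarmid's inequality \citep{mcdiarmid1989} states that a function of at most $N$ independent variables, each of which can change it by at most $b$, exceeds its mean by more than $1$ with probability at most $\exp(-2/(Nb^2))$. Here this bound is
$$\exp\Big(-\frac{N}{8m^4T^2}\Big)\le\exp(-T^3/8).$$
There are at most $2^{KT}(N+1)^\ell\le\exp(T^2+8T\log T)$ pairs $(r,Y_0)$. Since $T\ge10^6$, a union bound proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:private}}

\begin{proof}
\textbf{Upper bound.} If $\gamma>1/2$, then $\mathrm{Regret}(T)\le mT\le2m\gamma T$, and both stated bounds hold. Otherwise, fix a table with the properties in Lemmas~\ref{lem:list} and~\ref{lem:table}, and consider any binary reward sequence $r$.

If there are fewer than $M$ live rounds, the regret is at most $mM\le B$. Otherwise, form $W$ by pairing each of the first $M$ live rounds with a facility that has reward $1$ in that round. Let $Y_0$ be the set given by Lemma~\ref{lem:list}. It depends on $r$ and the table, but not on the players' coins. The players' rows therefore fail to be admissible with probability at most $m(\ell+m)/N$.

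Suppose they are admissible. The leader listens throughout the first $M$ live rounds, because each tick uses a live round. For every row $y\notin Y_0\cup\{y_1,\dots,y_m\}$, the tuple $(y,y_2,\dots,y_m)$ has at least $M/(6K)$ exposed pairs. The probability that the leader's private uniform pulls miss all of them is at most
$$(1-1/K)^{M/(6K)}\le e^{-M/(6K^2)}\le N^{-8}.$$
If she pulls $i$ in round $t$ for an exposed pair $(t,i)$, and no error has occurred earlier, then she succeeds and $y$ is excluded from $Y$.

Except with probability $N^{-7}$, the actual run and the pruned run therefore coincide up to the first error. In that case the realized regret is at most $C$. In every case it exceeds $C$ by at most $2mT$. Consequently,
$$\mathrm{Regret}(T)\le B+1+2mT\Big(N^{-7}+\frac{m(\ell+m)}N\Big)\le B+2.$$
We have $M=\mathcal O(K^2\log T)$, $\ell=\mathcal O(mK\log T)$, $d=\mathcal O(\log T)$ and $L=\mathcal O(K\log T)$. Hence $B=4m\gamma T+\mathcal O(m^3K^3\log^3T)$, which is the first bound. The second follows because $m^3K^3\le m^2K^{3/2}\sqrt T$ by \eqref{eq:large}. The reduction in Section~\ref{sec:prelim} extends both bounds to rewards in $[0,1]$.

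\textbf{Lower bound.} Let facilities $1,\dots,m-1$ always have reward $1$. Let facilities $m$ and $m+1$ have rewards $(1+\zeta_t)/2$ and $(1-\zeta_t)/2$, where the $\zeta_t$ are independent uniform signs. All other rewards are zero. Any team earns at most $(m-\frac12)T$ in expectation. The best fixed set earns at least $(m-\frac12)T+|S|/2$, where $S=\sum_t\zeta_t$. By H\"older's inequality,
$$\E|S|\ge\frac{(\E S^2)^{3/2}}{(\E S^4)^{1/2}}\ge\sqrt{T/3}.$$
Some realization of the signs therefore gives regret at least $\sqrt{T/12}$.
\end{proof}

\section{Technical Lemmas}

\begin{lemma}
\label{lem:tail}
Let $R_t,H_t\in\{0,1\}$ be revealed in round $t$, and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose $H_t\le R_t$ and $\P_t(H_t=1)\ge p\,\P_t(R_t=1)$ for all $t$. The probability that, at some time, $\sum R_t=L$ and $\sum H_t\le(1-\epsilon)pL$ is at most $e^{-\epsilon^2pL/2}$.
\item[(ii)] Suppose $H_t\le R_t$ and $\P_t(H_t=1)\le p\,\P_t(R_t=1)$ for all $t$. The probability that, at some time, $\sum R_t=L$ and $\sum H_t\ge(1+\epsilon)pL$ is at most $e^{-\epsilon^2pL/3}$.
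\item[(iii)] Suppose $\P_t(R_t=1)\ge\xi\,\P_t(H_t=1)$ for all $t$, where $0<\xi\le1$. For any $h$, the probability that, at some time, $\sum H_t\ge h$ and $\sum R_t\le2L$ is at most $e^{2L-\xi h/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\mu=\log(1-\epsilon)$, and for (ii), take $\mu=\log(1+\epsilon)$. In both cases,
$$\E_t[e^{\mu H_t}\mid R_t=1]\le1+p(e^\mu-1)\le e^{p(e^\mu-1)}.$$
Thus $\exp(\mu\sum H_t-p(e^\mu-1)\sum R_t)$ is a nonnegative supermartingale that starts at $1$. The maximal inequality gives the bounds $\big(e^{-\epsilon}/(1-\epsilon)^{1-\epsilon}\big)^{pL}$ and $\big(e^{\epsilon}/(1+\epsilon)^{1+\epsilon}\big)^{pL}$. These are at most $e^{-\epsilon^2pL/2}$ and $e^{-\epsilon^2pL/3}$, respectively.

For (iii), we have
$$e^{\xi H_t/4-R_t}\le1+(e^{\xi/4}-1)H_t-(1-e^{-1})R_t\le1+\tfrac12(\xi H_t-R_t).$$
The right side has conditional mean at most $1$. Hence $\exp(\frac\xi4\sum H_t-\sum R_t)$ is a nonnegative supermartingale, and the maximal inequality gives the claim.
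\end{proof}

\end{document}
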